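\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\wt}{\widetilde}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Highly-connected Digraphs with Specified Degrees:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'erczi and Frank characterized the degree-sequences of simple $k$-node-connected digraphs, and solved the corresponding degree-specified augmentation problem. We give a short, self-contained proof of both theorems. We pass to the bipartite graph of missing arcs, where the degree-specification can be eliminated by attaching pendant edges.
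\end{abstract}

\section{Introduction}

The degree-sequences of simple $k$-connected undirected graphs were described by Wang and Kleitman \cite{WK}. In the directed problem we are given an $n$-element set $V$, an integer $1\le k\le n-1$, and a {\bf degree-specification}, that is, two functions $m_o,m_i:V\to\mathbb Z_+$ with
\[
\wt m_o(V)=\wt m_i(V)=\gamma .
\]
Here and below, $\wt m(X):=\sum[m(x):x\in X]$. A digraph {\bf fits} $(m_o,m_i)$ if each node $v$ has out-degree $m_o(v)$ and in-degree $m_i(v)$. It is {\bf simple} if it has no loops and no parallel arcs (opposite arcs are permitted). It is {\bf $k$-connected} if it stays strongly connected whenever fewer than $k$ nodes are deleted.

By a theorem of Ore \cite{Ore}, some simple digraph fits $(m_o,m_i)$ exactly when
\begin{equation}\label{ore}
\wt m_o(Z)+\wt m_i(X)-|X||Z|+|X\cap Z|\le\gamma\quad\text{for all }X,Z\subseteq V.
\end{equation}
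Hong, Liu, and Lai \cite{HLL} determined when this digraph can be chosen strongly connected, and B\'erczi and Frank \cite[Section 4.2]{BF} settled the question for every $k$. To state their result, order $V$ once by non-increasing $m_i$ and once by non-increasing $m_o$, breaking ties arbitrarily. Let $X_h$ be the set of the first $h$ nodes in the former order and $Z_j$ the set of the first $j$ nodes in the latter $(0\le h,j\le n)$.

\begin{theorem}[B\'erczi and Frank]\label{main}
Assume \eqref{ore}. Some simple $k$-connected digraph fits $(m_o,m_i)$ if and only if
\begin{equation}\label{cond}
\wt m_o(Z)+\wt m_i(X)-|X||Z|+k\le\gamma\quad\text{for all distinct proper subsets $X,Z$ of $V$.}
\end{equation}
Among these inequalities, only those with $X=X_h$, $Z=Z_j$ and $|X\cap Z|<k$ need to be required.
\end{theorem}

They derived it from a more general theorem on augmenting an initial digraph (Theorem \ref{augment} below). Their proof starts from the supermodular arc-covering theorem of Frank and Jord\'an \cite{FJ}. Connectivity, out-degrees, and in-degrees together with simplicity are encoded by three bi-set functions. The maximum of these is shown to be positively crossing supermodular, and an optimal dual family is normalized in a series of claims. Further counting arguments then remove the dual family from the condition.

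We prove both theorems without relying on any earlier result. A digraph is $k$-connected when the bipartite graph of its missing arcs has no complete bipartite subgraph on more than $n-k$ nodes. Adding arcs means deleting edges of this graph, so simplicity needs no attention. Since stars are complete bipartite, the connectivity requirement already contains a degree bound, and \emph{attaching pendant edges turns this uniform bound into the specified one}. Thus the degree-specified problem is an instance of the problem with no degree constraints at all. This reduction, in Section \ref{pendant}, replaces the three functions and their analysis. In Section \ref{sequences}, a circulant graph replaces the counting arguments.

The unconstrained problem was solved by Frank and Jord\'an \cite{FJ}, and its formulation in bipartite graphs is due to Frank \cite{Frank}. In this setting the uncrossing argument of \cite{FJ} is short, and we include it in full in Section \ref{known}. The separate results of \cite{BF} on edge-connectivity are not considered here.

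\subsection{Notions and notation}

Let $G=(S,T;E)$ be a simple bipartite graph. The degree of a node $v$ in $G$ is $d_G(v)$, and its degree in $F\subseteq E$ is $d_F(v)$. For $U\subseteq S\cup T$, let $i_G(U)$ be the number of edges with both ends in $U$. An edge {\bf meets} $U$ if it has at least one end in $U$.

A {\bf biclique} is a pair $K=(P,Q)$ of non-empty sets $P\subseteq S$, $Q\subseteq T$ such that $uv\in E$ for all $u\in P$, $v\in Q$. We regard it as a subgraph with $|K|:=|P|+|Q|$ nodes. It is a {\bf star at} $v$ if one of its sides is $\{v\}$. A family of bicliques, possibly empty, is {\bf independent} if its members are pairwise edge-disjoint.

Fix an integer $\ell\ge1$, which will be $n-k$ in the applications, and put
\[
p(K):=|K|-\ell .
\]
The biclique $K$ is {\bf large} if $p(K)>0$. A set $F\subseteq E$ is a {\bf blocker} if $G-F$ has no large biclique. As a star with $\ell$ edges is large, all degrees in $G-F$ are then at most $\ell-1$. Finally, $\nu(G)$ is the maximum of $\wt p(\cF)$ over the independent families $\cF$ of $G$.

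\section{Blocking large bicliques}

\subsection{Minimum blockers: known results}\label{known}

\begin{lemma}\label{weak}
Every blocker $F$ of $G$ has at least $\nu(G)$ edges.
\end{lemma}

\begin{proof}
It is enough to show that $F$ contains at least $p(K)$ edges of each biclique $K$. We use induction on $|K|$. If $F$ contains no edge of $K$, then $p(K)\le0$. So let $e\in F$ be an edge of $K$. If $|K|=2$, then $p(K)\le1$. Otherwise one end of $e$ can be deleted from $K$ so that both sides remain non-empty. This lowers $p$ by one and removes at least one edge of $F$, so induction applies.
\end{proof}

\begin{theorem}[Frank and Jord\'an \cite{FJ}; Frank \cite{Frank}]\label{minmax}
The minimum size of a blocker of $G$ is $\nu(G)$.
\end{theorem}

\begin{proof}
By Lemma \ref{weak}, it suffices to find a blocker with at most $\nu:=\nu(G)$ edges. We use induction on $|E|$. If $\nu=0$, the empty set is a blocker, so let $\nu>0$. If $\nu(G-e)<\nu$ for some edge $e$, add $e$ to a minimum blocker of $G-e$.

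Suppose there is no such edge. Then each edge is avoided by an independent family of total $p$-value $\nu$. Pooling these $|E|$ families gives a multiset $\cK$ of bicliques such that
\begin{equation}\label{pool}
\wt p(\cK)=|E|\,\nu,\quad\text{and each edge lies in at most $|E|-1$ members of $\cK$.}
\end{equation}
Among the finitely many multisets satisfying \eqref{pool}, choose $\cK$ to maximize $\sum[(|P|-|Q|)^2:(P,Q)\in\cK]$. Write $(P,Q)\preceq(P',Q')$ if $P\subseteq P'$ and $Q\supseteq Q'$.

Incomparable members $(P,Q)$ and $(P',Q')$ of $\cK$ are edge-disjoint. Indeed, if they shared an edge, we could replace them by the bicliques $(P\cap P',Q\cup Q')$ and $(P\cup P',Q\cap Q')$. This preserves $\wt p(\cK)$ and puts no edge in more members than before. The two values of $|P|-|Q|$ keep their sum and move strictly apart, contrary to the choice of $\cK$.

On the other hand, all members of a chain share an edge: join a node of the smallest $P$ to a node of the smallest $Q$. So a chain in $\cK$ has at most $|E|-1$ members, counted with multiplicity. By repeatedly removing one copy of each minimal member, we therefore split $\cK$ into at most $|E|-1$ antichains. These are independent families, so $|E|\,\nu\le(|E|-1)\nu$, a contradiction.
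\end{proof}

\subsection{Degree-specified blockers}\label{pendant}

\begin{theorem}\label{blocker}
Let $m:S\cup T\to\mathbb Z_+$ satisfy $\wt m(S)=\wt m(T)=\gamma$. The graph $G$ has a blocker $F$ with $d_F=m$ if and only if
\begin{equation}\label{blockcond}
\nu(G-U)+\wt m(U)-i_G(U)\le\gamma\quad\text{for every }U\subseteq S\cup T.
\end{equation}
\end{theorem}

\begin{proof}
Necessity. Of the $\gamma$ edges of $F$, at least $\wt m(U)-i_G(U)$ meet $U$. The others form a blocker of $G-U$, and Lemma \ref{weak} applies.

Sufficiency. We first check that
\begin{equation}\label{range}
m(v)\le d_G(v)\le m(v)+\ell-1\quad\text{for every node }v.
\end{equation}
By symmetry, let $v\in S$. Taking $U=T\cup\{v\}$ in \eqref{blockcond} gives the first inequality. Taking $U=S-\{v\}$ gives $\nu(G-U)\le m(v)$. Unless $v$ is isolated, when there is nothing to prove, the star of all edges at $v$ shows that $\nu(G-U)\ge d_G(v)+1-\ell$. The second inequality follows.

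Construct $G^+$ by joining each $v\in S\cup T$ to new nodes of degree one until
\[
d_{G^+}(v)=m(v)+\ell-1 .
\]
By \eqref{range}, this is possible and requires at most $\ell-1$ {\bf new} edges at $v$. Note that a biclique containing a new edge at $v$ is a star at $v$, and contains no new edge at any other node of $S\cup T$. Among the minimum blockers of $G^+$, let $F$ have the fewest new edges, and put $H:=G^+-F$.

\begin{claim}\label{old}
$F\subseteq E$.
\end{claim}

\begin{proof}
Suppose that $e\in F$ is a new edge at $v\in S\cup T$. As $F$ is minimum, $H+e$ has a large biclique. It contains $e$, so it is a star at $v$ with at least $\ell$ edges, and hence it contains an edge $f\in E$. Any large biclique of $H+e-f$ would also be a star at $v$, but the degree of $v$ in this graph is $d_H(v)\le\ell-1$. Thus $F-e+f$ is a minimum blocker with fewer new edges, a contradiction.
\end{proof}

\begin{claim}\label{few}
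$|F|\le\gamma$.
\end{claim}

\begin{proof}
By Theorem \ref{minmax}, $|F|=\wt p(\cK)$ for an independent family $\cK$ of $G^+$. Let $U$ consist of those $v\in S\cup T$ for which some member of $\cK$ contains a new edge at $v$. For $K\in\cK$, let $a(K)$ be the number of edges of $K$ meeting $U$. By independence, $\wt a(\cK)$ is at most the number of edges of $G^+$ meeting $U$, that is,
\[
\wt a(\cK)\le \wt m(U)+(\ell-1)|U|-i_G(U).
\]

If every edge of $K$ meets $U$, then $|K|\le a(K)+1$ because $K$ is connected, and so
\[
p(K)\le a(K)-(\ell-1).
\]
There are at least $|U|$ such members, since each $v\in U$ has its own star in $\cK$.

Any other member $K$ has no new edge, and $K-U$ is a biclique of $G-U$. Each node of $K$ in $U$ is joined to a node of $K-U$, and so
\[
p(K)\le a(K)+p(K-U).
\]
These bicliques $K-U$ form an independent family of $G-U$. Summing over $\cK$ and using \eqref{blockcond}, we get
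\[
|F|\le\wt a(\cK)-(\ell-1)|U|+\nu(G-U)\le\wt m(U)-i_G(U)+\nu(G-U)\le\gamma. \qedhere
\]
\end{proof}

By Claim \ref{old}, $F$ is a blocker of $G$. For $v\in S\cup T$, the bound $d_H(v)\le\ell-1$ says that $d_F(v)\ge m(v)$. Summing over $S$ and over $T$, we see from Claim \ref{few} that equality holds at every node.
\end{proof}

\section{Node-connectivity augmentation}\label{augmentation}

The augmentation theorem of \cite[Section 3.2]{BF} is phrased in terms of bi-sets. A {\bf non-trivial bi-set} is a pair $B=(B_O,B_I)$ with $\emptyset\ne B_I\subseteq B_O\subsetneq V$. Put $w(B):=|B_O-B_I|$. An arc $uv$ {\bf covers} $B$ if $u\notin B_O$ and $v\in B_I$. A family of bi-sets is {\bf independent} if no possible arc covers two of its members. A bi-set is {\bf one-way} in a digraph if no arc of that digraph covers it.

Let $D^*[Z,X]$ consist of all arcs $uv$ with $u\ne v$ for which $u\in Z$ or $v\in X$. For a simple digraph $D_0=(V,A_0)$, let $\overline A_0$ be the set of arcs $uv\notin A_0$ with $u\ne v$, and let $d_{\overline A_0}(Z,X)$ count those with $u\in Z$ and $v\in X$.

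\begin{theorem}[B\'erczi and Frank]\label{augment}
Let $D_0=(V,A_0)$ be simple. Some digraph $D$ fitting $(m_o,m_i)$ makes $D_0+D$ simple and $k$-connected if and only if
\begin{equation}\label{augcond}
\sum[k-w(B):B\in\cF]+\wt m_o(Z)+\wt m_i(X)-d_{\overline A_0}(Z,X)\le\gamma
\end{equation}
whenever $X,Z\subseteq V$ and $\cF$ is an independent family of non-trivial bi-sets that are one-way in $D_0+D^*[Z,X]$.
\end{theorem}

\begin{proof}
This is a translation of Theorem \ref{blocker}. Let $\ell:=n-k$, let $S$ and $T$ be two copies of $V$, and let $m$ be $m_o$ on $S$ and $m_i$ on $T$. Define $G$ by joining $u\in S$ to $v\in T$ when $uv\in\overline A_0$. The digraphs $D$ for which $D_0+D$ is simple correspond to the edge-sets $F$ of $G$, and $D$ fits $(m_o,m_i)$ exactly when $d_F=m$.

A biclique of $G-F$ is a pair $(P,Q)$ of disjoint non-empty subsets of $V$ such that $D_0+D$ has no arc from $P$ to $Q$. It is large if and only if $|V-(P\cup Q)|<k$. Hence $D_0+D$ is $k$-connected if and only if $F$ is a blocker.

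Let $U$ consist of the copy of $Z$ in $S$ and the copy of $X$ in $T$, so that $i_G(U)=d_{\overline A_0}(Z,X)$. The map $B\mapsto(V-B_O,B_I)$ is a bijection from the non-trivial one-way bi-sets of $D_0+D^*[Z,X]$ to the bicliques of $G-U$. Under it, the two notions of independence agree and $k-w$ becomes $p$. Therefore \eqref{augcond} is \eqref{blockcond}.
\end{proof}

\section{Degree-sequences}\label{sequences}

Now let $A_0=\emptyset$, and keep $\ell=n-k$. The graph $G-U$ of the last proof joins $u\in V-Z$ to $v\in V-X$ whenever $u\ne v$. We denote it by $G_{Z,X}$. With
\[
\sigma(Z,X):=\gamma-\wt m_o(Z)-\wt m_i(X)+|X||Z|,
\]
we have proved that a simple $k$-connected digraph fits $(m_o,m_i)$ if and only if
\begin{equation}\label{criterion}
\nu(G_{Z,X})+|X\cap Z|\le\sigma(Z,X)\quad\text{for all }X,Z\subseteq V.
\end{equation}
In this notation, the inequalities \eqref{ore} and \eqref{cond} read $\sigma(Z,X)\ge|X\cap Z|$ and $\sigma(Z,X)\ge k$.

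\subsection{Two explicit blockers}

Both of the following bounds appear in \cite[Section 4.1]{BF}, as does the matching used for (A). For (B) we use the familiar circulant construction of highly connected graphs (compare Harary \cite{Harary}).

\begin{lemma}\label{bounds}
Let $X,Z\subseteq V$ and $|X|\le|Z|$.

\noindent{\bf (A)} If $|X|\ge k$, then $\nu(G_{Z,X})\le\max\{0,k-|X\cap Z|\}$.

\noindent{\bf (B)} If $|X|<k$, then $\nu(G_{Z,X})\le(n-|Z|)(k-|X|)+|X-Z|$.
\end{lemma}

\begin{proof}
By Lemma \ref{weak}, it suffices to exhibit blockers of these sizes.

(A) Let $r:=\max\{0,k-|X\cap Z|\}$. As $r\le|X-Z|\le|Z-X|$, there is a matching $F=\{x_1z_1,\dots,x_rz_r\}$ with $x_t\in X-Z$ and $z_t\in Z-X$. Let $(P,Q)$ be a biclique of $G_{Z,X}-F$. Then $P\subseteq V-Z$ and $Q\subseteq V-X$ are disjoint. Their union misses $X\cap Z$, and it misses $x_t$ or $z_t$ for each $t$, since otherwise $x_t\in P$ and $z_t\in Q$. Hence $|P|+|Q|\le n-k$.

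(B) Let $q:=n-|X|>\ell$. Label the nodes of $V-X$ bijectively by the residues modulo $q$. Give the nodes of $X-Z$ distinct labels from among those used on $Z-X$. The resulting labelling $\lambda$ is also injective on $V-Z$. Let $H$ be the subgraph of $G_{Z,X}$ joining each $u\in V-Z$ to the $\ell-1$ nodes of $V-X$ with labels $\lambda(u)+1,\dots,\lambda(u)+\ell-1$.

Let $(P,Q)$ be a biclique of $H$. For $u\in P$, the nodes of $V-X$ not adjacent to $u$ in $H$ form a cyclic interval of $q-\ell+1$ labels, which ends at $\lambda(u)$ and misses $Q$. Cutting the cycle at an element of $Q$ turns these into $|P|$ distinct intervals of equal length on a line. Their union thus has at least $q-\ell+|P|$ elements, whence $|Q|\le\ell-|P|$.

So the edges outside $H$ form a blocker. Since $G_{Z,X}$ has $(n-|Z|)(q-1)+|X-Z|$ edges, $H$ has $(n-|Z|)(\ell-1)$ edges, and $q-\ell=k-|X|$, this blocker has the required size.
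\end{proof}

\subsection{Deriving the characterization}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity. Let $X$ and $Z$ be distinct proper subsets of $V$. At least one of the pairs $(V-Z,Z-X)$ and $(X-Z,V-X)$ has two non-empty sides. That pair is a biclique of $G_{Z,X}$ with $n-|X\cap Z|$ nodes. Hence $\nu(G_{Z,X})\ge k-|X\cap Z|$, and \eqref{criterion} gives $\sigma(Z,X)\ge k$.

Sufficiency. Assume \eqref{ore} and only the special inequalities of \eqref{cond} named in the theorem. If $|Z|=j$ and $|X|=h$, then $\sigma(Z,X)\ge\sigma(Z_j,X_h)$. It follows that
\begin{equation}\label{big}
\sigma(Z,X)\ge k\quad\text{whenever }|X|,|Z|\ge k.
\end{equation}
Indeed, if $|X_h\cap Z_j|\ge k$, then \eqref{ore} applies to $X_h$ and $Z_j$. Otherwise $h,j\ge k$ forces these sets to be distinct and proper, and \eqref{cond} applies. We also have
\begin{equation}\label{deg}
k\le m_o(v)\le n-1\quad\text{and}\quad k\le m_i(v)\le n-1\quad\text{for every }v\in V.
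\end{equation}
For $m_o$, this follows from $m_o(v)=\sigma(V-\{v\},\emptyset)\ge\sigma(Z_{n-1},X_0)\ge k$ and $n-m_o(v)=\sigma(\{v\},V)\ge1$. The argument for $m_i$ is the same.

It remains to verify \eqref{criterion}. The roles of $(m_o,Z)$ and $(m_i,X)$ are symmetric, so let $|X|\le|Z|$. If $|X|\ge k$, then Lemma \ref{bounds}(A), \eqref{ore} and \eqref{big} give
\[
\nu(G_{Z,X})+|X\cap Z|\le\max\{|X\cap Z|,k\}\le\sigma(Z,X).
\]
If $|X|<k$, then Lemma \ref{bounds}(B) and \eqref{deg} give
\begin{align*}
\nu(G_{Z,X})+|X\cap Z|&\le k(n-|Z|)-(n-1)|X|+|X||Z|\\
&\le\wt m_o(V-Z)-\wt m_i(X)+|X||Z|=\sigma(Z,X). \qedhere
\end{align*}
\end{proof}

\end{document}
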